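# Nondegenerate bright solitons and their stability under white noise in the generalized coupled nonlinear Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nondegenerate solitons of the generalized coupled nonlinear Schrödinger (GCNLS) system have been seen numerically to survive Gaussian white noise. Existing stability theorems do not explain this, because white noise is infinite in every norm they use. We prove stability for all propagation distances, for any number of components and for every $N$-soliton with distinct wave numbers. With high probability, the noisy field is the sum of a radiation solution and a pulse whose intensity follows one exact $N$-soliton, with an error independent of the noise bandwidth. The full field stays close to that $N$-soliton in $H^{-1}$ even when the bandwidth and the noise energy are exponentially large. We also prove stability in $H^s$ for $-1/2<s<0$, where the lower limit is optimal, and show that the noise slowly splits a double-hump soliton.

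## 1 Introduction

Coupled nonlinear Schrödinger (NLS) equations govern multimode optical pulses and multicomponent condensates, and their integrable cases supply exact vector solitons. We study the GCNLS system
$$i\psi_z+\psi_{tt}+2|\psi|_H^2\,\psi=0,\qquad |\psi|_H^2=\psi H\psi^\dagger ,\tag{1}$$
where $\psi$ is a row vector with $M$ components and $H$ is a positive definite Hermitian matrix. For $M=2$ we have $H=\begin{pmatrix}a&b\\ b^*&c\end{pmatrix}$, where $a,c$ measure phase modulation and $b$ measures four-wave mixing. Positivity then means $a>0$ and $ac>|b|^2$. The system is integrable [2], and a linear change of fields reduces it to the Manakov system [3,4].

Nondegenerate solitons carry different wave numbers in different modes [5]. Ramakrishnan, Roy, Stalin and Lakshmanan [1] transferred them to (1), found them regular in this parameter range, and described their breathing and collisions. They tested stability by adding Gaussian white noise to the input and integrating numerically over a finite distance.

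The rigorous results for vector solitons require smooth, small perturbations. Ling, Pelinovsky and Su [6] proved nonlinear stability of nondegenerate Manakov solitons and breathers. Ling and Su [7] treated $N$-solitons in $H^N$. Huang, Ling and Su [8] proved asymptotic stability for distinct velocities and perturbations in the weighted space $H^{1,1}$. For the scalar equation, Koch and Tataru [9] reached every $H^s$ with $s>-1/2$, including coalescing eigenvalues.

White noise lies outside all these results. Noise of amplitude $\epsilon$ on a grid of step $h$, in a window of length $L$, has the natural strength
$$\nu=\epsilon\sqrt{Lh}.$$
The white-noise limit is $h\to0$ at fixed $\nu$. For $-1/2<s\le0$ the mean square $H^s$ norm is of order $\nu^2h^{-1-2s}$, which diverges. Earlier analytical work on such noise follows the eigenvalues or the soliton parameters [10–12].

Here we control the field itself for all $z$. Theorem 1 gives an $O(\nu)$ bound on the pulse intensity profile for every $h\le1$, and an $O(\nu)$ bound on the full field in $H^{-1}$ down to $h=e^{-1/\nu}$. To our knowledge this is new even for one scalar soliton. Theorem 2 lowers the regularity needed for stability of vector solitons from $H^N$ to the optimal threshold $s>-1/2$.

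Removing and restoring solitons by Darboux transformations is an established route to stability [9,13,14]. The use of the transmission coefficient to control negative Sobolev norms comes from [15–17]. Our additional ingredient is that the Jost solutions are holomorphic contractions. The Schwarz–Pick lemma then controls them without smallness of any norm of the field.

Section 2 sets up the solitons and their spectral problem. Section 3 treats propagation and collisions on a radiation background, and Section 4 proves the stability theorems. Section 5 concludes, and Appendix A matches our formulas with those of [1].

## 2 Soliton solutions and their spectral problem

The field $q=\psi H^{1/2}$ solves the Manakov system
$$iq_z+q_{tt}+2|q|^2q=0.\tag{2}$$
This system preserves the Schwartz class and is globally well posed in $L^2$, since the proof in [18] applies unchanged to vectors. All fields are Schwartz until the end of Section 3.

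We split $\mathbb C^{1+M}$ into blocks of sizes $1$ and $M$. Let $e_0$ be the first basis vector, let $\Pi=\operatorname{diag}(0,I_M)$, and write $X^d,X^o$ for the block-diagonal and off-diagonal parts of a matrix. Matrices carry the operator norm. The norm $\|\cdot\|_p$ is that of $L^p(dt)$, and $O_2(x)$ denotes a function with $L^2$ norm at most $Cx$. Large constants $C$ and small constants $c_0$ depend only on $H$ and, locally uniformly, on the wave numbers. Subscripts $R,I$ denote real and imaginary parts.

### 2.1 The $N$-soliton solution

Take distinct $k_1,\dots,k_N$, all in the open right half-plane or all in the open left half-plane. For nonzero vectors $y_j\in\mathbb C^{1+M}$ put
$$Y=(y_1,\dots,y_N),\qquad \Gamma_{ij}=\frac{y_i^\dagger y_j}{k_i^*+k_j}.$$
Up to sign, $\Gamma$ is the Gram matrix of the functions $e^{-k_jx}y_j$ on a half-line, so it is definite. Let $F(\mathbf k,\mathbf y)$ be the upper right block of $Y\Gamma^{-1}Y^\dagger$. It has three immediate properties.

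- **(F1)** It is smooth and unchanged by rescaling any $y_j$. In particular it is bounded.
- **(F2)** For a unitary $U=\operatorname{diag}(u_0,U_1)$, we have $F(\mathbf k,U\mathbf y)=u_0F(\mathbf k,\mathbf y)U_1^\dagger$.
- **(F3)** It vanishes if each $y_j$ lies in one of the two blocks.

For $k_{jR}>0$ and $\gamma_j\in\mathbb C^M\setminus\{0\}$, the $N$-soliton of (2) is
$$S=F(\mathbf k,\mathbf v),\qquad v_j=\begin{pmatrix}1\\ e^{-\eta_j}\gamma_j\end{pmatrix},\qquad \eta_j=k_jt+ik_j^2z.\tag{3}$$
The $N$-soliton of (1) is $\Psi=SH^{-1/2}$. The breathing nondegenerate soliton has $N=2$, $\gamma_1\perp\gamma_2$ and $k_{1I}=k_{2I}$. The collisions in [1] have $N=2,3,4$.

The smaller block of each $v_j/|v_j|$ has norm at most
$$\omega=\sum_j\exp\big(-\big|\eta_{jR}-\log|\gamma_j|\big|\big).$$
Hence $|S|\le C\omega$. Moreover $\|\omega\|_2+\|\omega\|_\infty\le C$ for all $z$ and $\gamma_j$.

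We shall use one calculus inequality twice. Suppose $f(x,y)$ is smooth near a compact set and vanishes wherever $y=0$. Then $|\partial_xf|\le C|y|$ near that set. So for $(x,y)$ in the set and $(\tilde x,\tilde y)$ within a fixed small distance of it,
$$|f(\tilde x,\tilde y)-f(x,y)|\le C\big(|\tilde y-y|+|y|\,|\tilde x-x|\big).\tag{4}$$

### 2.2 Jost solutions

With $Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix}$, the Lax pair of (2) is
$$\phi_t=(Q-k\Pi)\phi,\qquad \phi_z=ik(Q-k\Pi)\phi+i\begin{pmatrix}|q|^2&q_t\\ q_t^\dagger&-q^\dagger q\end{pmatrix}\phi .\tag{5}$$

We recall the standard direct scattering theory [19]. For $k_R>0$ there are a column $m=\binom{m_0}{m_1}$ and a $(1+M)\times M$ matrix $n=\binom{n_0}{n_1}$ such that $m$ and $ne^{-kt-ik^2z}$ solve (5). They are determined by $m(-\infty)=e_0$ and $n(+\infty)=\binom0I$. The matrix $J=(m,n)$ is holomorphic in $k$ and tends to $I$ as $k\to+\infty$, and $J^o$ is Schwartz in $t$. The inverse transmission coefficient
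$$\tau(k)=\det J=m_0(+\infty)=\det n_1(-\infty)$$
is independent of $t$ and $z$. A subscript will indicate the potential when necessary.

Our estimates use the conserved quantities $\rho=(1-|\tau|^2)^{1/2}$ and
$$\delta=\int_1^\infty\frac{\rho(\kappa)}{\kappa^{3/2}}\,d\kappa,\qquad E_1=\int_1^\infty\frac{\rho(\kappa)}{\kappa}\,d\kappa,\qquad E_2=\int_1^\infty\frac{\rho(\kappa)^2}{\kappa}\,d\kappa .$$

**Lemma 1.** *For all $k_R>0$ we have $|\tau|\le|m|\le1$, $|n|\le1$ and*
$$2k_R\|m_1\|_2^2=\rho^2,\qquad \|J^o\|_2\le C\rho/\sqrt{k_R}.\tag{6}$$
*Also $\rho(1)\le C\delta$ and $\sup_{\kappa\ge1}\rho(\kappa)^2\le CE_2$. Let $U(t)$ be a block-diagonal unitary polar factor of $J^d(t,1)$. For $k$ in a fixed compact subset of the half-plane, $\rho(k)\le C\rho(1)$ and*
$$|J^d(t,k)-U(t)|\le C\rho(1)^2+O_2(\rho(1)).\tag{7}$$
*Finally,*
$$|J^d(t,1)-I|\le E_2+O_2(\delta).\tag{8}$$

*Proof.* Since $Q$ is anti-Hermitian,
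$$\partial_t|m|^2=-2k_R|m_1|^2,\qquad \partial_t(n^\dagger n)=2k_R\,n_0^\dagger n_0 .$$
The contraction $n_1(-\infty)$ has determinant $\tau$, so its singular values are at least $|\tau|$. Integration gives the first assertions, (6), and $n^\dagger n\ge|\tau|^2I$. Thus $J^d$ is a contraction whose least singular value $s_0$ satisfies $1-s_0^2\le\rho^2+|J^o|^2$.

Fix $t,k$, a unitary polar factor $V$ of $J^d(t,k)$, and a unit vector $x$. The holomorphic function $f=x^\dagger V^\dagger J^d(t,\cdot)x$ satisfies $|f|\le1$ and $f(k)\ge s_0$. The Schwarz–Pick lemma gives $|f'(k)|\le(1-s_0^2)/(2k_R)$. The norm of a matrix is at most twice its numerical radius, so
$$|\partial_kJ^d|\le(\rho^2+|J^o|^2)/k_R.\tag{9}$$

Applied to $\tau$, the same lemma gives $|\nabla\log\rho^2|\le1/k_R$ unless $\rho\equiv0$. This proves the bounds on $\rho$. For (7), integrate (9) from $1$ to $k$ and use $|J^d(t,1)-U|=1-s_0$. For (8), integrate from $1$ to $+\infty$. In both cases the term $|J^o|^2\le|J^o|$ is estimated by (6) and Minkowski's inequality. ∎

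**Lemma 2.** *For any two potentials, of any size, and all $k_R>0$,*
$$\|\tilde J-J\|_\infty+\sqrt{k_R}\,\|\tilde J^o-J^o\|_2+|\tilde\tau-\tau|+|\tilde\rho-\rho|\le \frac{C\|\tilde q-q\|_2}{\sqrt{k_R}}.$$
*Consequently $\delta$, $E_1$ and $E_2^{1/2}$ are globally Lipschitz functions of $q\in L^2$.*

*Proof.* The difference $x=\tilde m-m$ satisfies
$$\tfrac12\partial_t|x|^2+k_R|x_1|^2\le|\tilde q-q|\,\big(|x_0||\tilde m_1|+|x_1|\big).$$
Put $X=\|x\|_\infty+\sqrt{k_R}\|x_1\|_2$. Integration and (6) give $X^2\le CX\|\tilde q-q\|_2/\sqrt{k_R}$. The columns of $n$ are treated in the same way from $+\infty$, with the blocks exchanged. The remaining bounds follow from $\tau=m_0(+\infty)$ and $\rho=\sqrt{2k_R}\|m_1\|_2$. ∎

### 2.3 Adding and removing solitons

With $K=\operatorname{diag}(k_j)$, the Darboux matrix with data $(\mathbf k,\mathbf y)$ is
$$D(k)=I-Y\Gamma^{-1}(k+K^*)^{-1}Y^\dagger .$$
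It satisfies
$$D(k_j)y_j=0,\qquad D(k)^{-1}=D(-k^*)^\dagger,\qquad \det D=B(k):=\prod_j\frac{k-k_j}{k+k_j^*}.$$
In particular $D(k_j)$ has rank $M$. We use the Darboux theorem in the following form [20]. If each $y_j$ solves (5) at $k_j$ for a solution $r$, then $r+F(\mathbf k,\mathbf y)$ solves (2), and $D$ maps solutions of the old Lax pair to solutions of the new one.

Let $w_j$ be the columns of $Y\Gamma^{-1}$. The identity $K^*\Gamma+\Gamma K=Y^\dagger Y$ shows that the data $(-\mathbf k^*,\mathbf w)$ have Gram matrix $-\Gamma^{-1}$. Hence their Darboux matrix is $D^{-1}$, and
$$F(-\mathbf k^*,\mathbf w)=-F(\mathbf k,\mathbf y),\qquad w_j^\dagger D(k_j)=0.\tag{10}$$

**Lemma 3.** *(a) Let $r$ be a solution with $\tau_r(k_j)\ne0$, and let $v_j$ be as in (3). Then*
$$q=r+F\big(\mathbf k,(J_r(k_j)v_j)_j\big)\tag{11}$$
*is a Schwartz solution with $J_q=DJ_r$ and $\tau_q=B\tau_r$. Moreover*
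$$r=q+F(-\mathbf k^*,\mathbf w),\qquad\text{where } w_j\neq0,\quad w_j^\dagger J_q(k_j)=0.\tag{12}$$
*(b) If $k_1,\dots,k_N$ are simple zeros of $\tau_q$, then $q$ arises in this way.*

*Proof.* (a) The direction of $y_j=J_r(k_j)v_j$ approaches the upper block as $t\to+\infty$ and the lower block as $t\to-\infty$, faster than any power of $t$. The normalized vectors have bounded derivatives by (5). So the added term is Schwartz by (F1) and (F3). Also $De_0\to e_0$ at $-\infty$ and $D\Pi\to\Pi$ at $+\infty$, which gives $J_q=DJ_r$. Equation (12) follows from (10).

(b) The matrix $J_q(k_j)$ has rank $M$ because $n$ is injective. Since $m$ and $ne^{-\eta_j}$ solve both equations (5), its kernel is spanned by a vector $v_j$ of the form (3) with constant $\gamma_j\ne0$.

If $w$ and $\phi$ solve (5) at $-k^*$ and $k$ respectively, then $w^\dagger\phi$ is constant. We can therefore choose nonzero solutions $w_j$ at $-k_j^*$ with $w_j^\dagger J_q(k_j)=0$. This orthogonality gives them the same limiting blocks as in (a).

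Define $r$ by (12), and let $\check D$ be the corresponding Darboux matrix. The product $\check DJ_q$ has no pole at $k_j$, and it equals $J_r$ as in (a). Hence $\tau_r=\tau_q/B$ does not vanish at $k_j$. The matrix $D=\check D^{-1}$ is a Darboux matrix for $\mathbf k$, and $D(k_j)J_r(k_j)v_j=J_q(k_j)v_j=0$. Its data are thus $J_r(k_j)v_j$, and (10) gives (11). ∎

## 3 Propagation and collisions on a radiation background

### 3.1 The soliton part

The single conserved number $\rho_r(1)$ controls how much the background $r$ distorts the intensity of the solitons, including during collisions.

**Lemma 4.** *Let $q$ be given by (11), with $\rho_r(1)\le c_0$, and let $S$ be the $N$-soliton (3) with the same data. For every $z$,*
$$|q-r|=|S|+O_2(\rho_r(1)),\tag{13}$$
$$|q-r-S|\le4\,|J_r^d(t,1)-I|\,|S|+O_2(\rho_r(1)).\tag{14}$$

*Proof.* Put $X_j=U^\dagger J_r(k_j)$. By Lemma 1 there is $g=O_2(\rho_r(1))$ with
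$$|X_j^o|\le g,\qquad |X_j^d-I|\le C\rho_r(1)^2+g .$$
Where $g\le c_0$, apply (4) to $F$. Take for $x$ the larger blocks and for $y$ the smaller blocks of the vectors $v_j/|v_j|$, so that the vanishing hypothesis is (F3). This gives
$$\big|F(\mathbf k,(X_jv_j)_j)-S\big|\le C\big(g+\rho_r(1)^2\omega\big).$$
Where $g>c_0$, the same bound holds because $F$ is bounded. By (F2),
$$q-r=u_0SU_1^\dagger+O_2(\rho_r(1)).$$
Both claims follow, since $|U-I|\le2|J_r^d(t,1)-I|$. ∎

### 3.2 The radiation part

**Lemma 5.** *If $E_2(r)\le c_0$, then for every $\kappa\ge1$,*
$$\sqrt\kappa\,\|(\kappa+\partial_t)^{-1}r\|_2\le C\Big[\rho(\kappa)+\sqrt\kappa\int_\kappa^\infty\frac{\rho(x)}{x^{3/2}}dx+E_2\int_\kappa^\infty\frac{\rho(x)}{x}dx\Big].\tag{15}$$
*In particular $\|r\|_{H^{-1}}\le C(\delta+E_1E_2)$.*

*Proof.* By Lemma 1, $|m(t,\kappa)|\ge1/2$ for $\kappa\ge1$. Let $P$ be the orthogonal projection onto $m$. We construct a unitary frame $G$ with $P=Ge_0e_0^\dagger G^\dagger$.

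At a large value $\kappa=R$, take $G$ to be a fixed smooth function of $P$ that equals $I$ at $P=e_0e_0^\dagger$. The equations
$$m_1=-(R+\partial_t)^{-1}(r^\dagger m_0),\qquad \partial_tm_0=rm_1$$
show that $G-I$ and $G_t$ are $O(1/R)$ in $L^1\cap L^\infty$ for fixed $r$. Extend $G$ to $1\le\kappa\le R$ by Kato's parallel transport $G_\kappa=[P_\kappa,P]G$, and put
$$\mathcal A=G^\dagger QG-G^\dagger G_t,\qquad \mathcal B=G^\dagger G_\kappa .$$
Both matrices are anti-Hermitian, and $\mathcal B$ is off-diagonal. As $R\to\infty$, $\mathcal A(R)\to Q$ in $L^1\cap L^2$. Differentiation gives $\mathcal A_\kappa=[\mathcal A,\mathcal B]-\mathcal B_t$, that is,
$$\mathcal A^d_\kappa=[\mathcal A^o,\mathcal B],\qquad \mathcal A^o_\kappa=[\mathcal A^d,\mathcal B]-\mathcal B_t.\tag{16}$$

To bound $\mathcal A^o$, note that $G^\dagger m$ is a multiple of $e_0$ and satisfies $(G^\dagger m)_t=\mathcal AG^\dagger m-\kappa G^\dagger\Pi m$. Applying $\Pi$ gives $|\mathcal A^o|\le2\kappa|m_1|$.

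To bound $\mathcal B$, use $|\mathcal B|=|m\wedge m_\kappa|/|m|^2$. On the exterior square, $Q$ induces an anti-Hermitian operator, while $\Pi$ induces an operator with eigenvalues in $\{1,2\}$. Since $|m\wedge\Pi m|\le|m_1|$, we obtain
$$|m\wedge m_\kappa|(t)\le\int_{-\infty}^te^{-\kappa(t-t')}|m_1(t')|\,dt' .$$
With (6), these two estimates give
$$\|\mathcal A^o\|_2\le C\rho\,\kappa^{1/2},\qquad \|\mathcal B\|_2\le C\rho\,\kappa^{-3/2},\qquad \|\mathcal B\|_\infty\le C\rho\,\kappa^{-1}.$$

The first equation in (16) now yields $\|\mathcal A^d\|_1\le CE_2+O(1/R)$. The second yields
$$\mathcal A^o(R)=\mathcal A^o(\kappa)-\partial_t\int_\kappa^R\mathcal B\,dx+\int_\kappa^R[\mathcal A^d,\mathcal B]\,dx .$$
Apply $(\kappa+\partial_t)^{-1}$. This operator has norm $1/\kappa$ on $L^2$ and norm $(2\kappa)^{-1/2}$ from $L^1$ to $L^2$, and its product with $\partial_t$ has norm $1$ on $L^2$. Letting $R\to\infty$ gives (15). ∎

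### 3.3 Decomposition of a perturbed soliton

Fix an $N$-soliton $S$, and let $q$ be the solution with $q(0)=S(0)+p$. We measure $p$ by
$$\mu=\rho_p(1)+\big\|\,|S(\cdot,0)|\,|J_p^d(\cdot,1)-I|\,\big\|_2 .$$

**Proposition 6.** *If $p\in L^2$ and $\mu<c_0$, there are an $N$-soliton $\tilde S$ and a solution $r$ of (2) such that*
$$|\tilde{\mathbf k}-\mathbf k|+\|\tilde S(0)-S(0)\|_2+\|r(0)-p\|_2\le C\mu,\tag{17}$$
*and, for every $z$,*
$$\big\||q-r|-|\tilde S|\big\|_2\le C\mu,\qquad \|q-r-\tilde S\|_2\le C\big(\delta(r)+E_2(r)\big).\tag{18}$$

*Proof.* Suppose first that $p$ is Schwartz. Steps 1 and 2 take place at $z=0$.

*Step 1: the wave numbers.* Add the data of $S$ to $p$ by (11), and call the result $\hat q$. By (14), $\|\hat q-q\|_2\le C\mu$. On small fixed discs about the $k_j$ we have $|\tau_p|\ge1/2$ by Lemma 1, and $|\tau_q-B\tau_p|\le C\mu$ by Lemma 2. Rouché's theorem gives exactly one zero $\tilde k_j$ of $\tau_q$ in each disc. It is simple, and $|\tilde k_j-k_j|\le C\mu$. Lemma 3(b) supplies $r$ and vectors $\tilde\gamma_j$, which define $\tilde S$.

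*Step 2: the radiation.* Put $X_j=J_q(t,\tilde k_j)$ and $\hat X_j=J_{\hat q}(t,k_j)$. Lemma 2, (6) and Cauchy's estimate in $k$ give
$$\|X_j-\hat X_j\|_\infty+\|X_j^o-\hat X_j^o\|_2\le C\mu,\qquad \|\hat X_j^o\|_2\le C .$$
The matrices $\hat X_j=D(k_j)J_p(k_j)$ lie in a fixed compact set of matrices of rank $M$. Indeed, $D(k_j)$ depends continuously on unit vectors, and $J_p(k_j)$ is bounded with determinant at least $1/2$ in modulus.

Near that set, the least eigenvalue of $XX^\dagger$ is simple, so its eigenline $w(X)$ is smooth in $X$. If $X$ is block diagonal, this line lies in one block. Hence $F(-\mathbf k^*,(w(X_j))_j)$ is smooth and vanishes when all $X_j^o=0$. Apply (4) with $x=(\mathbf k,X_j^d)$ and $y=(X_j^o)$. By (12), the result is
$$\|(r-q)-(p-\hat q)\|_2\le C\mu .$$
Therefore $\|r(0)-p\|_2\le C\mu$.

*Step 3: all distances.* Lemma 2 gives $\rho_r(1)\le C\mu$, and this number is conserved. Now (13), (14) and (8) prove (18).

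At $z=0$ we have $q-r=S+O_2(\mu)$, so $|\tilde S|=|S|+O_2(\mu)$. Also $\|J_r(\cdot,1)-J_p(\cdot,1)\|_\infty\le C\mu$. The right side of (14), written for $\tilde S$, is therefore $O_2(\mu)$. This gives $\|\tilde S(0)-S(0)\|_2\le C\mu$.

*Step 4: passage to $L^2$.* Lemma 2 extends $J,\tau,\rho$ and $\mu$ continuously to $L^2$. Approximate $p$ by Schwartz functions. The zeros $\tilde k_j$ converge. So do the $\tilde\gamma_j$, to nonzero limits, because the limiting Jost solutions solve the linear equation in $t$ with the same normalizations, so that $m\ne0$ and $n$ is injective. Step 2, applied to two members of the sequence, shows that the data $r(0)$ form a Cauchy sequence in $L^2$. By well-posedness, (17), (18) and the conservation of $\rho$ pass to the limit. So do (8) and Lemma 5. ∎

## 4 Stability of nondegenerate solitons

### 4.1 Gaussian white noise

Divide any interval of length $L$ into cells of length $h\le1$. Let $\chi(t)$ equal an independent standard complex Gaussian vector on each cell, and vanish outside the interval. This is the grid noise of [1], interpolated by constants. Put
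$$\nu=\epsilon\sqrt{Lh},\qquad \ell=1+\log(1/h).$$

**Theorem 1.** *Let $\Psi$ be an $N$-soliton of (1), and let $\psi$ be the solution with $\psi(0)=\Psi(0)+\epsilon\chi$. Let $\lambda\ge1$ and $\lambda\nu\le c_0$. With probability at least $1-e^{-\lambda^2L}$, there are an $N$-soliton $\tilde\Psi$ and a solution $\psi_{\rm rad}$ of (1) with*
$$|\tilde{\mathbf k}-\mathbf k|+\|\tilde\Psi(0)-\Psi(0)\|_2+\|\psi_{\rm rad}(0)-\epsilon\chi\|_2\le C\lambda\nu,$$
$$\sup_{z\in\mathbb R}\big\||\psi-\psi_{\rm rad}|_H-|\tilde\Psi|_H\big\|_2\le C\lambda\nu,\tag{19}$$
$$\sup_{z\in\mathbb R}\|\psi-\psi_{\rm rad}-\tilde\Psi\|_2\le C\lambda\nu(1+\lambda\nu\ell).\tag{20}$$
*If also $\lambda^2\nu^2\ell\le c_0$, then on the same event*
$$\sup_{z\in\mathbb R}\|\psi-\tilde\Psi\|_{H^{-1}}\le C\lambda\nu(1+\lambda\nu\ell)^2.\tag{21}$$
*The constants depend only on $H$ and $k_1,\dots,k_N$.*

*Proof.* Let $p=\epsilon\chi H^{1/2}$, with value $p_i$ on cell $i$. For real $\kappa\ge1$, let $T_i$ be the transfer matrix of the equation for $m$ across that cell or a part of it. The $T_i$ are independent contractions. Replacing $p_i$ by $-p_i$ conjugates $T_i$ by $\operatorname{diag}(1,-I)$, so $\mathbb ET_i$ is block diagonal.

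A solution entering the cell as $e_0$ has lower block at most $|p_i|\min(h,1/\kappa)$. Hence
$$|1-(T_i)_{00}|\le|p_i|^2\,h\min(h,1/\kappa).$$
Multiplying the expected transfer matrices of at most $L/h$ cells gives, for every $t$,
$$|1-\mathbb Em_0(t,\kappa)|\le C\nu^2\min\big(1,1/(\kappa h)\big).$$
The same argument from the right bounds $|I-\mathbb En_1|$.

Every contraction $X$ satisfies $|X-I|^2\le2\operatorname{Re}\operatorname{tr}(I-X)$. Also $\rho^2\le2(1-\operatorname{Re}\tau)$. Therefore
$$\mathbb E\rho_p(\kappa)^2+\mathbb E|J_p^d(t,\kappa)-I|^2\le C\nu^2\min\big(1,1/(\kappa h)\big).$$
Integrating in $t$ and $\kappa$, we find that
$$\Theta=\mu+\delta(p)+\ell^{-1}E_1(p)+\big(\ell^{-1}E_2(p)\big)^{1/2}$$
has mean at most $C\nu$.

By Lemma 2, $\Theta$ is globally Lipschitz in $p\in L^2$. As a function of the Gaussian variables, its Lipschitz constant is thus at most $C\epsilon\sqrt h=C\nu/\sqrt L$. A $\Lambda$-Lipschitz function of standard Gaussian variables exceeds its mean by $x$ with probability at most $e^{-x^2/(2\Lambda^2)}$ [21]. Hence $\Theta\le C\lambda\nu$ with the stated probability.

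On this event Proposition 6 applies. By (17) and Lemma 2,
$$\delta(r)\le C\lambda\nu,\qquad E_1(r)\le C\lambda\nu\ell,\qquad E_2(r)\le C\lambda^2\nu^2\ell .$$
Put $\psi_{\rm rad}=rH^{-1/2}$ and $\tilde\Psi=\tilde SH^{-1/2}$. Then (18) gives (19) and (20). Under the extra hypothesis, Lemma 5 gives $\|r(z)\|_{H^{-1}}\le C(\lambda\nu+\lambda^3\nu^3\ell^2)$ for every $z$, and (21) follows. ∎

The bound (19) is uniform in the white-noise limit, although the mean noise energy $M\nu^2/h$ diverges. The norm in (21) is the $L^2$ norm after a first-order low-pass filter. For fixed $\lambda$, that error is $O(\nu)$ when $h\ge e^{-1/\nu}$, and it tends to zero with $\nu$ whenever $\ell=o(\nu^{-3/2})$.

One exact solution $\tilde\Psi$ serves for all $z$. Its breathing and its energy-sharing collisions therefore describe the noisy field within these errors.

### 4.2 Deterministic rough perturbations

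In this subsection the constants may also depend on $s$.

**Theorem 2.** *Let $-1/2<s<0$, and let $\Psi$ be an $N$-soliton of (1). If $\psi$ is an $L^2$ solution with $\varepsilon=\|\psi(0)-\Psi(0)\|_{H^s}\le c_0$, then there is an $N$-soliton $\tilde\Psi$ with*
$$|\tilde{\mathbf k}-\mathbf k|+\|\tilde\Psi(0)-\Psi(0)\|_2+\sup_{z\in\mathbb R}\|\psi-\tilde\Psi\|_{H^s}\le C\varepsilon .$$
*This statement is false for every $s\le-1/2$.*

*Proof.* Put $\mathcal N(p)^2=\int_1^\infty\rho_p(\kappa)^2\kappa^{2s}d\kappa$. This functional is conserved, and $\mathcal N$ is Lipschitz on $L^2$ by Lemma 2. We first show that
$$\mathcal N(p)\le C\|p\|_{H^s}.\tag{22}$$
It suffices to take $p$ Schwartz.

Fix $\sigma\in(-1/2,s)$. Multiplication maps $H^{1+\sigma}\times H^\sigma$ to $H^\sigma$. For small $\|p\|_{H^\sigma}$, the contraction principle therefore solves the Riccati equation
$$\beta=-(1+\partial_t)^{-1}(p^\dagger+\beta p\beta)$$
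with $\|\beta\|_{H^{1+\sigma}}\le2\|p\|_{H^\sigma}$. The function $\exp\big(\int_{-\infty}^tp\beta\big)\binom1\beta$ is then $m(t,1)$, so $|m_1|\le|\beta|$. By (6), $\rho_p(1)\le C\|p\|_{H^\sigma}$. Since $\rho\le1$, this holds without smallness.

Applying this bound to $\kappa^{-1}p(t/\kappa)$ gives
$$\rho_p(\kappa)^2\le C\kappa^{-1-2\sigma}\int(\kappa^2+\xi^2)^\sigma|\hat p(\xi)|^2d\xi .$$
Integration against $\kappa^{2s}d\kappa$ proves (22), because $\sigma<s<0$.

Since $s>-1/2$, the Cauchy–Schwarz inequality gives $\delta\le E_1\le C\mathcal N$. Also $E_2\le\mathcal N^2$. For $p=q(0)-S(0)$, (8) and (22) thus give $\mu\le C\varepsilon$. Proposition 6 yields $\mathcal N(r)\le C\varepsilon$ and $\|q-r-\tilde S\|_2\le C\varepsilon$ for every $z$.

It remains to bound $r$. Take the norm of (15) in $L^2([1,\infty),\kappa^{2s}d\kappa)$. The norm of the left side is at least $C^{-1}\|r\|_{H^s}$ by Plancherel's theorem. The right side of (15) is at most
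$$C\rho_r(\kappa)+C\int_1^\infty\rho_r(x\kappa)\,\frac{dx}x ,$$
and $\rho_r(x\,\cdot)$ has norm at most $x^{-s-1/2}\mathcal N(r)$. Hence $\|r(z)\|_{H^s}\le C\mathcal N(r)\le C\varepsilon$.

For $s\le-1/2$ we use Oh's norm inflation theorem for the scalar cubic NLS equation [22]. Arbitrarily close in $H^s$ to any given datum, there are smooth $L^2$ data whose solutions become arbitrarily large in $H^s$. Apply this to a scalar $N$-soliton placed in one component of (2). Since $\|\tilde S\|_2\le C$, the asserted bound fails. ∎

### 4.3 Splitting of the double-hump soliton

In Theorem 1, $\tilde\Psi$ need not be a bound state even when $\Psi$ is. The next result justifies first-order eigenvalue perturbation theory, of the kind used in [10,11], uniformly in the bandwidth.

**Proposition 7.** *Fix the noise window and a two-soliton with $k_{1I}=k_{2I}$. As $\nu$ and $h$ tend to zero, at any relative rate, $(\tilde k_{1I}-\tilde k_{2I})/\nu$ converges in law to a centered Gaussian variable with positive variance.*

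*Proof.* By Theorem 1, the $\tilde k_j$ are defined with probability tending to one, and $\tilde k_j-k_j=O(\nu)$ in probability.

By Duhamel's formula, the transfer matrix of $S(0)+p$ across cell $i$ is $T_i^0+T_i^1+T_i^2$. Here $T_i^0$ belongs to $S(0)$, the term $T_i^1$ is real-linear in $p_i$, and
$$|T_i^1|\le h|p_i|,\qquad |T_i^2|\le h^2|p_i|^2 .$$
Let $m^{(i)}$ be the Jost solution of $S(0)+p$ at the left end of the cell. At a grid point, $m-m_S$ is the sum of the preceding terms $(T_i^1+T_i^2)m^{(i)}$, each multiplied by a deterministic contraction.

In $L^2(\mathbb P)$, the terms with $T_i^2$ sum to $O(\nu^2)$. Those with $T_i^1$ are martingale differences and sum to $O(\nu)$. Replacing $m^{(i)}$ by $m_S^{(i)}$ in the martingale therefore costs $O(\nu^2)$. Thus
$$\tau_q=B+\tau^1+O(\nu^2)\quad\text{in }L^2(\mathbb P),$$
uniformly in $k$, where $\tau^1=O(\nu)$ is the first variation of $\tau$ in the direction $p$. Cauchy's formula gives $\tau_q'=B'+O(\nu)$ uniformly near $k_j$. It follows that
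$$\tilde k_j-k_j=-\tau^1(k_j)/B'(k_j)+O(\nu^2)$$
in probability.

Consequently $\tilde k_{1I}-\tilde k_{2I}=\operatorname{Re}\int p\,\zeta^\dagger dt+O(\nu^2)$, where $\zeta$ is the gradient of $k_{1I}-k_{2I}$ at $S(0)$. This gradient is built from products of solutions of the spectral problem for $S(0)$, so it is real analytic in $t$. It is not identically zero, because $k_{1I}$ can be varied within the family (3). The variable $\nu^{-1}\operatorname{Re}\int p\,\zeta^\dagger dt$ is centered Gaussian, and its variance tends to $(2L)^{-1}\int_{\rm window}|\zeta|_H^2\,dt>0$. ∎

The two constituents of $\tilde\Psi$ thus acquire a relative velocity of exact order $\nu$. They drift apart over distances of order $1/\nu$, so $\tilde\Psi$ cannot be replaced by $\Psi$ in Theorem 1.

## 5 Conclusion

We have proved that bright $N$-solitons of the GCNLS system, including breathing nondegenerate solitons and their collisions, are stable under Gaussian white noise for all distances. The relevant small parameter is $\epsilon\sqrt{Lh}$, and the noise energy may be arbitrarily large. Stability means closeness to a nearby exact $N$-soliton, in which a double-hump state may slowly separate. The same estimates give deterministic stability down to the optimal Sobolev threshold.

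The proofs require positive definite $H$, distinct wave numbers and a finite noise window. We have not shown that the logarithmic factors in (20) and (21) are optimal. Nor have we evaluated the constants, so the theorems do not certify the particular noise levels simulated in [1].

## Appendix A. The Gram determinant solutions as $N$-solitons

The linear transformation of [1] diagonalizes $H$. After its two fields are multiplied by $\sqrt{\sigma_1}$ and $\sqrt{\sigma_2}$, it differs from $q=\psi H^{1/2}$ by a unitary matrix, which preserves the family (3) by (F2).

Absorb these factors into the amplitude vectors $\alpha_j$, the columns of an $M\times N$ matrix $\alpha$. List all the wave numbers as $k_1,\dots,k_N$, merging equal ones by adding their amplitude vectors. By a Schur complement, the ratio of determinants in Appendix A of [1] is
$$q^T=\alpha(I+\mathsf A\mathsf B)^{-1}(e^{\eta_j})_j,\qquad \mathsf A_{ij}=\frac{e^{\eta_i+\eta_j^*}}{k_i+k_j^*},\qquad \mathsf B_{ij}=\frac{\alpha_i^\dagger\alpha_j}{k_i^*+k_j}.$$
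Let $\gamma_j^*$ be the columns of $\alpha\mathsf B^{-1}$. From $K^*\mathsf B+\mathsf BK=\alpha^\dagger\alpha$ we get
$$(\mathsf B^{-1})_{ij}=\frac{\gamma_j^\dagger\gamma_i}{k_i+k_j^*}.$$
Hence $\gamma_j\ne0$, and $\mathsf A+\mathsf B^{-1}=\Gamma^T$ for the vectors $y_j=e^{\eta_j}v_j$. The formula above is therefore exactly (3).

## References

1. R. Ramakrishnan, S. Roy, S. Stalin, M. Lakshmanan, Nondegenerate bright solitons and their interactions in the generalized coupled nonlinear Schrödinger system, arXiv:2607.28197.
2. D.-S. Wang, D.-J. Zhang, J. Yang, J. Math. Phys. 51, 023510 (2010).
3. S. V. Manakov, Sov. Phys. JETP 38, 248 (1974).
4. A. Agalarov, V. Zhulego, T. Gadzhimuradov, Phys. Rev. E 91, 042909 (2015).
5. S. Stalin, R. Ramakrishnan, M. Senthilvelan, M. Lakshmanan, Phys. Rev. Lett. 122, 043901 (2019).
6. L. Ling, D. E. Pelinovsky, H. Su, Stability analysis of breathers for coupled nonlinear Schrödinger equations, arXiv:2411.08787.
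7. L. Ling, H. Su, Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations, arXiv:2510.12129.
8. Y. Huang, L. Ling, H. Su, Asymptotic stability of multi-solitons for coupled nonlinear Schrödinger equations via the $\bar\partial$-method, arXiv:2609.16480.
9. H. Koch, D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.
10. E. Fedrizzi, Stability of solitons under rapidly oscillating random perturbations of the initial conditions, arXiv:1201.3753.
11. R. Mullyadzhanov, A. Gelash, Solitons in a box-shaped wavefield with noise: perturbation theory and statistics, arXiv:2008.08874.
12. S. A. Derevyanko, J. E. Prilepsky, D. A. Yakushev, Statistics of a noise-driven Manakov soliton, arXiv:nlin/0509024.
13. T. Mizumachi, D. Pelinovsky, Bäcklund transformation and $L^2$-stability of NLS solitons, Int. Math. Res. Not. 2012, 2034.
14. A. Contreras, D. E. Pelinovsky, Stability of multi-solitons in the cubic NLS equation, arXiv:1307.2975.
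15. H. Koch, D. Tataru, Conserved energies for the cubic NLS in 1-d, arXiv:1607.02534.
16. R. Killip, M. Vişan, X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28, 1062 (2018).
17. R. V. Bessonov, S. A. Denisov, Sobolev norms of $L^2$-solutions to NLS, arXiv:2211.07051.
18. Y. Tsutsumi, Funkcial. Ekvac. 30, 115 (1987).
19. M. J. Ablowitz, B. Prinari, A. D. Trubatch, *Discrete and Continuous Nonlinear Schrödinger Systems*, Cambridge University Press (2004).
20. L. Ling, L.-C. Zhao, B. Guo, Nonlinearity 28, 3243 (2015).
21. M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society (2001).
22. T. Oh, A remark on norm inflation with general initial data for the cubic nonlinear Schrödinger equations in negative Sobolev spaces, arXiv:1509.08143.
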